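# Robust Quantum Control: Exact Worst-Case Bounds via Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** The averaging theorem of Kosut, Bhole and Rabitz estimates the error of a quantum gate from three numbers: the size of the uncertain Hamiltonian, the size of its interaction-picture time average, and its deviation from that average. We determine the exact worst-case error angle as a closed-form function of these numbers, in every dimension and at every perturbation strength. A two-level system attains it. The same proof gives exact bounds when low harmonics of the error are suppressed along with its mean. A sharp converse shows that a small time average is also necessary. We then prove an averaging inequality with optimal constants in every unitarily invariant norm. Its Frobenius case answers a question of Kosut, Lidar and Rabitz and covers unbounded noise. Finally, we find the exact worst case for circuits of $N$ gates with small coherent errors.

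## I. Introduction

A quantum gate is robust when it stays near its target for every perturbation that the device may present. The usual way to obtain such a gate is to choose the control so that the perturbation, seen from the frame of the ideal evolution, averages to nearly zero. A robustness guarantee must then say how much error can survive the averaging.

Kosut, Bhole and Rabitz [1] gave such a guarantee by the classical method of averaging, in a framework that includes the first-order conditions of dynamical decoupling [2] and filter functions [3]. The strongest explicit version known to us is due to Kosut, Lidar and Rabitz [4], and a circuit version appears in [5]. Related estimates use Hamiltonian norms [6], integrated actions [7], or the sensitivity of a given controller [8]. The review [9] notes that the true limiting bound is unknown, and [4] poses the tightening of its Frobenius-norm bound as an open problem.

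In this paper the limiting bound is found for the hypotheses of [1]. Suppose the perturbation has norm at most $\delta$ over a time $T$, and its interaction-picture average has norm at most $\bar\gamma\delta$. The largest possible error angle is then

$$\sqrt{\pi^2+2\pi\bar\gamma\,\delta T+(\delta T)^2}-\pi ,$$

until this reaches $\pi$. Theorem 1 also accounts exactly for a bound on the deviation from the average. Theorem 2 addresses the Frobenius problem, and Theorem 3 treats circuits.

The proofs bound the eigenphases of the final unitary directly, without a Gronwall estimate or a Magnus series. They use the extended space of Floquet theory [10] and the classical observation that an off-diagonal perturbation cannot close a gap between two ordered diagonal blocks [11]. The extremal evolutions are Rabi's rotating-field solutions [12]. For a qubit, the leading constant $1/2\pi$ is suggested by the isoperimetric inequality, because the second-order error is the area enclosed by a closed error curve [13]. What is new is that these two-level evolutions are extremal to all orders and in all dimensions.

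In what follows, §II fixes the model, §III states the two averaging theorems, and §IV turns them into design criteria. §V treats several uncertainty models, including circuits (summarized in Table I), §VI gives solvable examples, and §VII concludes. The proofs are in the Appendices.

**Notation.** $\|\cdot\|$ is the spectral norm and $\|\cdot\|_{\rm fro}$ is the Frobenius norm. $\|\cdot\|_{\rm ui}$ denotes any unitarily invariant norm. For Hermitian operators, $X\le Y$ means that $Y-X$ is positive semidefinite. For $x\ge0$ we write $C(x)=\cos^2(\min\{x,\pi/2\})$, so that $1-C(x)\le x^2$.

## II. Quantum system

We use the model of [1]. On $t\in[0,T]$, the actual and nominal $n\times n$ unitaries satisfy

$$i\dot U=(\bar H(t)+\tilde H(t))U,\qquad i\dot{\bar U}=\bar H(t)\bar U,\qquad U(0)=\bar U(0)=I .$$

The nominal Hamiltonian $\bar H$ contains the controls. The uncertain perturbation $\tilde H$ is Hermitian, and each realization is bounded and measurable. The interaction unitary $R=\bar U^\dagger U$ obeys

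$$i\dot R=G(t)R,\qquad G(t)=\bar U(t)^\dagger\tilde H(t)\bar U(t). \tag{1}$$

Write $R(T)=e^{-iE}$, where $E$ is Hermitian with spectrum in $(-\pi,\pi]$. We call $\|E\|$ the *error angle*. It fixes the operator distance through $\|U(T)-\bar U(T)\|=2\sin(\|E\|/2)$.

For a target $W$, the gate fidelity and the worst-input state fidelity are

$$F=\left|\operatorname{tr}(W^\dagger U(T))/n\right|^2,\qquad F_{\rm st}=\min_{\|\psi\|=1}|\psi^\dagger R(T)\psi|^2 .$$

Let $F_{\rm nom}$ be the value of $F$ at $\tilde H=0$, and set $\vartheta_{\rm nom}=\arccos\sqrt{F_{\rm nom}}$. As shown in Appendix A.1,

$$F\ge C\big(\vartheta_{\rm nom}+\|E\|_{\rm fro}/\sqrt n\big)\ge C(\vartheta_{\rm nom}+\|E\|),\qquad F_{\rm st}\ge C(\|E\|). \tag{2}$$

## III. Analysis of robustness

### A. The exact bound

Define the harmonics of $G$ and, for an integer $q\ge1$, their block Toeplitz matrix:

$$\hat G_k=\frac1T\int_0^TG(t)e^{2\pi ikt/T}dt,\qquad \mathcal G_q=\big[\hat G_{j-k}\big]_{j,k=0}^{q-1}.$$

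Thus $\mathcal G_1=\hat G_0=G_{\rm avg}$ is the time-averaged Hamiltonian. For $0\le\bar\gamma\le1$ and $\tilde\gamma\ge0$, call a perturbation *admissible* if, for all $t$,

$$\|\tilde H(t)\|\le\delta,\qquad \|\mathcal G_q\|\le\bar\gamma\delta,\qquad \|G(t)-G_{\rm avg}\|\le\tilde\gamma\delta. \tag{3}$$

For $q=1$ these are the hypotheses of [1, Theorem 1] in the spectral norm. Set

$$a=\bar\gamma\delta T,\qquad \nu=\tilde\gamma\delta T,\qquad \ell=\min\{\delta T,\,a+\nu\},$$

$$b=\min\big\{\nu,\sqrt{\ell^2-a^2}\big\},\qquad c=\ell-\frac{b^2}{\ell-a},$$

with $c=-a$ if $\ell=a$. Since $\ell-a\le b\le\sqrt{\ell^2-a^2}$, we have $|c|\le a$. The following theorem is proved in Appendix A.

> **Theorem 1 (Exact Averaging Bound).** Define
> $$\Theta_q=a+\sqrt{\Delta^2+b^2}-\Delta,\qquad \Delta=\pi q+\frac{a-c}{2}. \tag{4}$$
>
> **(i) Bound.** Every admissible perturbation satisfies
> $$\|E\|\le\Theta_q,\qquad F\ge C(\vartheta_{\rm nom}+\Theta_q),\qquad F_{\rm st}\ge C(\Theta_q).$$
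>
> **(ii) Attainment.** Fix any nominal trajectory and let $\tilde H$ range over the admissible perturbations.
> - If $n\ge2$, then $\max\|E\|=\min\{\Theta_q,\pi\}$.
> - If $n\ge4$, then $\min F_{\rm st}=C(\Theta_q)$.
> - If $n$ is even, $F_{\rm nom}=1$ and $c=-a$, then $\min F=C(\Theta_q)$.
>
> **(iii) Converse.** If an admissible perturbation has $\|G_{\rm avg}\|=\bar\gamma\delta$, then
> $$\|E\|\ge\pi-\sqrt{(\pi-a)^2+b^2}. \tag{5}$$
> For $q=1$ and $n\ge2$, the right side is attained whenever it is nonnegative.

The condition $c=-a$ holds if $\bar\gamma=0$ or if $\bar\gamma^2+\tilde\gamma^2\ge1$. In the latter case,

$$\Theta_q=\sqrt{(\pi q)^2+2\pi q\,\bar\gamma\,\delta T+(\delta T)^2}-\pi q. \tag{6}$$

Because $\tilde\gamma=2$ imposes no constraint, (6) is the exact answer when only $\delta$ and $\bar\gamma$ are known.

In all cases $\Delta\ge\pi q$, so that

$$\Theta_q\le\bar\gamma\,\delta T+\frac{\min\{\tilde\gamma^2,\,1-\bar\gamma^2\}}{2\pi q}\,(\delta T)^2. \tag{7}$$

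The remainder is quadratic in $\tilde\gamma$, whereas in [1] it is linear. For $a<\pi$, (5) gives $\|E\|\ge a-b^2/(2\pi-2a)$. The time average therefore determines the error angle from both sides, up to second order.

In the present notation, Theorem 1 of [4] assumes $F_{\rm nom}=1$ and states

$$\sqrt{F_{\rm st}}\ge1-\tfrac12(e^x-1)^2,\qquad x=\bar\gamma\,\delta T+\tfrac14\tilde\gamma(\delta T)^2. \tag{8}$$

By (7), $\Theta_1\le x$. Hence Theorem 1 is strictly stronger whenever $x>0$ and (8) is nontrivial.

For example, take $\bar\gamma=0$ and $\tilde\gamma=1$. The leading infidelity falls from $(\delta T)^4/16$ to $(\delta T)^4/4\pi^2$. The bound (8) becomes void at $\delta T\approx1.88$, where Theorem 1 still guarantees a fidelity above $0.75$. The fidelity can first vanish at exactly $\delta T=\sqrt5\,\pi/2\approx3.51$.

### B. Unitarily invariant norms

The peak spectral norm can be pessimistic in large systems, and for Gaussian noise it has no uniform bound. The next result replaces it by the time variance

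$$\Sigma=\frac1T\int_0^T(G(t)-G_{\rm avg})^2dt .$$

The proof is in Appendix B.

> **Theorem 2 (Mean–Variance Bound).** For every perturbation and every unitarily invariant norm,
> $$\|E\|_{\rm ui}\le T\|G_{\rm avg}\|_{\rm ui}+\frac{T^2}{2\pi}\|\Sigma\|_{\rm ui}. \tag{9}$$
> For even $n$, neither of the coefficients $1$ and $1/2\pi$ can be lowered, in any such norm.

Since $0\le\Sigma\le T^{-1}\int_0^TG^2dt$, the Frobenius case and (2) give

$$F\ge C\left(\vartheta_{\rm nom}+\frac{T\|G_{\rm avg}\|_{\rm fro}}{\sqrt n}+\frac{T}{2\pi}\int_0^T\sqrt{\frac{\operatorname{tr}\tilde H(t)^4}{n}}\,dt\right). \tag{10}$$

Only normalized traces appear, and the last term needs no knowledge of the nominal propagator. When $F_{\rm nom}=1$, the average fidelity of [4], $\int|\psi^\dagger R(T)\psi|\,d\psi$, is at least $\sqrt F$. Thus (10) supplies the tighter Frobenius bound asked for there.

The fourth moment in (10) cannot be replaced by a dimension-independent multiple of the squared second moment. To see this, place the extremal perturbation for $q=1$, $\bar\gamma=0$, $\tilde\gamma=1$, $\delta T=\sqrt5\pi/2$ on two of the $n$ levels, with $F_{\rm nom}=1$. Then $F=(1-2/n)^2$, so $1-F$ is of order $1/n$. However, $(T^2\operatorname{tr}\tilde H^2/n)^2$ is of order $1/n^2$.

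## IV. Robust control synthesis

### A. Synthesis criteria

The two-stage algorithm of [1] keeps $F_{\rm nom}\ge f_0$ while it reduces the time-averaged Hamiltonian. Theorem 1 gives it a stopping rule. For a required fidelity $0<f<f_0$, set

$$\varepsilon=\arccos\sqrt f-\arccos\sqrt{f_0}.$$

Solving $\Theta_q\le\varepsilon$ in (6) shows that $F\ge f$ holds once every perturbation in the uncertainty set satisfies

$$T\|\mathcal G_q\|\le\varepsilon-\frac{(\delta T)^2-\varepsilon^2}{2\pi q}. \tag{11}$$

By part (ii), no weaker condition on $\delta T$ and $T\|\mathcal G_q\|$ alone guarantees $\|E\|\le\varepsilon$.

### B. Robustness measures

The matrix $\mathcal G_q$ is linear in the perturbation. Let $\tilde H=\sum_l\xi_lB_l(t)$ with $\|\xi\|_2\le\rho$. Let the $l$th column of $\mathcal A_q$ be the vectorized $\mathcal G_q$ of $B_l$. Then

$$\|\mathcal G_q\|\le\|\mathcal G_q\|_{\rm fro}\le\rho\|\mathcal A_q\| .$$

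This has the form of the measures minimized in [1], so their algorithm applies for any $q$. If $\mathcal G_q$ can be nulled, the tolerable uncertainty in (11) is $\delta T=\sqrt{\varepsilon^2+2\pi q\varepsilon}$, which grows as $\sqrt q$.

## V. Uncertainty modeling

Table I collects the leading-order consequences of the theorems.

| Uncertainty | Earlier bound | Present bound |
|---|---|---|
| Norm at most $\delta$ | $(\delta T)^4/16$ [4] | $(\delta T)^4/4\pi^2$ |
| Gaussian, variance $\sigma^2$ | not covered by the theorems of [1, 4] | $3(\sigma T)^4/4\pi^2$ (mean) |
| Local errors of size $\epsilon$ on $m$ qubits | $m^4(\epsilon T)^4/16$ [4] | $3m^2(\epsilon T)^4/4\pi^2$ |
| $N$ gates, each with error $\delta$ | $N^2(N-1)^2\delta^4/4$ [5] | $N^2\cot^2(\pi/N)\,\delta^4/4$ |

*Table I. Leading-order infidelity bounds when $F_{\rm nom}=1$ and the time average vanishes.*

### A. Time-varying strength

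For $q=1$, the bound (6) remains valid when $\bar\gamma\delta T$ is replaced by $T\|G_{\rm avg}\|$ and $(\delta T)^2$ by $\big(\int_0^T\|\tilde H\|dt\big)^2$. Indeed, the time change $d\tau=(\|\tilde H(t)\|+\epsilon)\,dt$ preserves both $R(T)$ and $\int G\,dt$, and the new generator has norm at most one. Apply Theorem 1 and let $\epsilon\to0$. This form suits multiplicative errors in shaped pulses.

### B. Gaussian noise

Let $\tilde H=\xi(t)B(t)$ with $\|B(t)\|\le1$. Let $\xi$ be a centered Gaussian process with bounded measurable sample paths and variance at most $\sigma^2$. The filter-function measure of [1] is $J=\mathbb E\|TG_{\rm avg}\|_{\rm fro}^2$. Using (10), Minkowski's inequality and $\mathbb E\,\xi(t)^4\le3\sigma^4$, we obtain

$$\sqrt{1-\mathbb EF}\le\vartheta_{\rm nom}+\sqrt{J/n}+\frac{\sqrt3}{2\pi}(\sigma T)^2 .$$

This turns the filter-function estimate into a rigorous bound for any noise spectrum.

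### C. Local errors on many qubits

Let $\tilde H=\sum_{i=1}^m\xi_i(t)\sigma_z^{(i)}$ with $|\xi_i|\le\epsilon$. The spectral norm can be $m\epsilon$, but

$$\operatorname{tr}\tilde H^4/n\le3\Big(\sum_i\xi_i^2\Big)^2\le3m^2\epsilon^4 .$$

The last term of (10) is therefore at most $\sqrt3\,m(\epsilon T)^2/2\pi$. It is linear in $m$ for every control, including entangling ones, whereas the corresponding term in (8) is quadratic.

### D. Open bipartite systems

For a finite bath, take $\bar U=U_S\otimes U_B$ and let $\tilde H$ contain the system–bath coupling, as in [1, 4]. Theorems 1 and 2 then apply to the joint evolution. Their constants do not depend on the bath dimension or the bath Hamiltonian.

### E. Circuits

Following [5], let gate $j$ be $\bar U_je^{-iH_j}$ for $j=1,\dots,N$, with Hermitian errors $H_j$. Put $V_j=\bar U_{j-1}\cdots\bar U_1$ and $G_j=V_j^\dagger H_jV_j$. The interaction unitary and fidelity are

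$$R=e^{-iG_N}\cdots e^{-iG_1}=e^{-iE},\qquad F=|\operatorname{tr}R/n|^2 .$$

Assume that, for some $0\le\gamma\le1$,

$$\|G_j\|\le\delta,\qquad \Big\|\frac1N\sum_jG_j\Big\|\le\gamma\delta. \tag{12}$$

Under these hypotheses, Theorem 2.1 of [5] gives

$$1-F\le\big(N\gamma\delta+\tfrac12N(N-1)\delta^2\big)^2 .$$

Theorem 1 with $T=N$ already improves this for all $N\ge2$. The exact answer, proved in Appendix C, is a spherical law of cosines.

> **Theorem 3 (Exact Circuit Bound).** Let $N\ge3$ and $0<\delta\le\pi/2-\pi/N$. Under (12),
> $$\|E\|\le\Theta_{\rm circ}=N\arccos\Big(\cos\frac\pi N\cos\delta-\gamma\sin\frac\pi N\sin\delta\Big)-\pi ,$$
> and $F\ge C(\Theta_{\rm circ})$. For every ideal circuit, the angle bound is attained if $n\ge2$ and $\Theta_{\rm circ}\le\pi$. The fidelity bound is attained if $n$ is even and $\Theta_{\rm circ}\le\pi/2$.

For fixed $N$,

$$\Theta_{\rm circ}=N\gamma\delta+\tfrac12N\cot(\pi/N)(1-\gamma^2)\delta^2+O(\delta^3).$$

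At $\gamma=0$, the leading infidelity is smaller than that of [5] by a factor that tends to $\pi^2$ as $N$ grows.

## VI. Examples

### A. Constant uncertain parameter

The worst case already occurs for a constant control and a static error. Take $W=I$ and

$$\bar H=\frac\pi T\big(\bar\gamma\sigma_z+\sqrt{1-\bar\gamma^2}\,\sigma_x\big),\qquad \tilde H=\xi\sigma_z,\qquad|\xi|\le\delta .$$

The nominal evolution is one full rotation. Hence $\bar U(T)=-I$ and $\|G_{\rm avg}\|=\bar\gamma|\xi|$. The eigenphases of $R(T)=-U(T)$ are

$$\pm\Big(\sqrt{\pi^2+2\pi\bar\gamma\,\xi T+(\xi T)^2}-\pi\Big).$$

The choice $\xi=\delta$ attains (6) with $q=1$, provided $\Theta_1\le\pi$. With $\tilde\gamma^2=1-\bar\gamma^2$, the choice $\xi=-\delta$ attains (5), provided $\delta T\le2\pi\bar\gamma$. Thus (6) cannot be improved by assuming that the perturbation is static.

### B. Band-limited noise

Let $\bar H=(\pi m/T)\sigma_x$ with $m$ a positive integer, and let $\tilde H=\xi(t)\sigma_z$. Suppose that $|\xi|\le\delta$ and that $\xi$ is a trigonometric polynomial of period $T$ and degree $r<m$. Then $\hat G_k=0$ for $|k|<m-r$, so $\mathcal G_{m-r}=0$ and

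$$\|E\|\le\sqrt{\pi^2(m-r)^2+(\delta T)^2}-\pi(m-r).$$

Decay with the inverse frequency is familiar from rotating-wave bounds [7]. Theorem 1 gives the optimal bound for a given harmonic gap, and it is useful for large $\delta T$ when the gap is wide.

## VII. Concluding remarks & outlook

For the hypotheses of the averaging theorem in [1], the worst-case error angle is now known exactly. Any better guarantee must use more information about the perturbation. Its harmonics, its variance and the number of gates are three such kinds of information, and each has been used here.

Two limits should be noted. First, exactness refers to the whole class (3). A particular structured uncertainty set may allow a higher fidelity.

Second, when $c\ne-a$ the error angle is exact, but we have not determined the exact minimum of the trace fidelity $F$. For even $n$ and $F_{\rm nom}=1$, Appendix A.5 shows that this minimum is $C(\Theta')$ for some $\Theta'$ with

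$$0\le\Theta_q-\Theta'\le\frac{ab^2}{2\pi^2q^2}.$$

The remaining gap is therefore of third order.

A natural next question is the exact worst case when the second Magnus term is also cancelled. It would also be useful to know how long a bounded control needs to null $\mathcal G_q$. For $q=1$ and the identity gate, this has been determined for several classes of static errors [14].

## Appendix A: Proof of Theorem 1

Rescale time to $s=t/T\in[0,1]$. Put $A(s)=TG(Ts)$ and $\bar A=TG_{\rm avg}$, so that (1) becomes $iR'=AR$ and $R(1)=e^{-iE}$. Write $\Theta=\Theta_q$ and $\omega=2\pi q$.

We regard $A$ as a multiplication operator on $\mathcal K=L^2([0,1],\mathbb C^n)$, with inner product $\langle\cdot,\cdot\rangle$. *Mode $k$* is the subspace of functions $e^{-2\pi iks}x$ with $x\in\mathbb C^n$.

### 1. Fidelity and error angle

The quantity $d(X,Y)=\arccos|\operatorname{tr}(X^\dagger Y)/n|$ is the Fubini–Study angle between the unit vectors $X/\sqrt n$ and $Y/\sqrt n$. Its triangle inequality gives

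$$\arccos\sqrt F\le\vartheta_{\rm nom}+d(I,R(1)).$$

Let $\theta_j$ be the eigenvalues of $E$. The function $\cos\sqrt y$ is convex on $[0,\pi^2]$, so

$$\cos d(I,R(1))\ge\frac1n\sum_j\cos\theta_j\ge\cos\big(\|E\|_{\rm fro}/\sqrt n\big).$$

Also, $\operatorname{Re}\psi^\dagger R(1)\psi\ge\cos\|E\|$ for every unit vector $\psi$. This proves (2).

### 2. Splitting a Floquet mode

Let $R(1)\psi=e^{-i\theta}\psi$ with $\|\psi\|=1$, now choosing $\theta\in[0,2\pi)$. The function $u(s)=e^{i\theta s}R(s)\psi$ is periodic and Lipschitz, and it has norm one in $\mathcal K$. Let $u_k$ be its component in mode $k$, and define

$$u_+=\sum_{k\ge0}u_k,\qquad u_-=\sum_{k<0}u_k,$$

$$\eta_+=\sum_{k\ge0}k\|u_k\|^2,\qquad\eta_-=\sum_{k<0}(|k|-1)\|u_k\|^2 .$$

The sums $\eta_\pm$ are finite because $u'\in\mathcal K$.

**Lemma 1.** For any bounded Hermitian $A(s)$,

$$\min\{\theta,2\pi-\theta\}+2\pi(\eta_++\eta_-)\le\langle u_+,Au_+\rangle-\langle u_-,Au_-\rangle. \tag{A1}$$

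*Proof.* Differentiating $u$ gives

$$Au=\theta u+iu'=\sum_k(\theta+2\pi k)u_k .$$

Take the inner product with $u_+-u_-$ and keep the real part. The cross terms cancel because $A$ is self-adjoint. Hence

$$\begin{aligned}\langle u_+,Au_+\rangle-\langle u_-,Au_-\rangle&=\sum_k|\theta+2\pi k|\,\|u_k\|^2\\&=\theta\|u_+\|^2+(2\pi-\theta)\|u_-\|^2+2\pi(\eta_++\eta_-).\end{aligned}$$

Now use $\|u_+\|^2+\|u_-\|^2=1$. ∎

### 3. A two-block inequality

Define

$$M_\omega=\begin{pmatrix}a&b\\b&c-\omega\end{pmatrix},\qquad M_0=\begin{pmatrix}a&b\\b&c\end{pmatrix}.$$

By (4), the larger eigenvalue of $M_\omega$ is $\Theta$. Since $(\ell-a)(\ell-c)=b^2$, the larger eigenvalue of $M_0$ is $\ell$. The smaller one is $a+c-\ell\ge-\ell$, so $\|M_0\|=\ell$.

**Lemma 2.** Let $P$ be an orthogonal projector and $Q=I-P$. Suppose $A$ is self-adjoint with $\|A\|\le\ell$, $\|PAP\|\le a$ and $\|QAP\|\le\nu$. Then

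$$\pm A\le\Theta I+\omega Q .$$

*Proof.* The hypotheses are unchanged under $A\to-A$, so it suffices to treat the plus sign. If $\ell=a$, then $b=0$ and $\Theta=\ell$, and the claim is immediate.

Otherwise $b\ge\ell-a>0$. Put $z=\Theta+\omega$. The two characteristic equations read

$$(\Theta-a)(z-c)=(\ell-a)(\ell-c)=b^2, \tag{A2}$$

with all four factors positive. From $M_\omega\le M_0\le M_\omega+\omega I$ we get $\Theta\le\ell\le z$.

Take unit vectors $e$ and $f$ in the ranges of $P$ and $Q$, and set

$$x=\langle e,Ae\rangle\le a,\qquad y=\langle f,Af\rangle\le\ell,\qquad r=|\langle f,Ae\rangle|\le\nu .$$

Every vector lies in the span of such a pair. Since $\Theta-x$ and $z-y$ are nonnegative, it suffices to prove

$$r^2\le(\Theta-x)(z-y). \tag{A3}$$

Positivity of $\ell I\mp A$ gives

$$r^2\le(\ell-x)(\ell-y),\qquad r^2\le(\ell+x)(\ell+y). \tag{A4}$$

*Case $y\ge c$.* We have

$$(\ell-x)(\Theta-a)\le(\ell-a)(\Theta-x),\qquad(\ell-y)(z-c)\le(\ell-c)(z-y),$$

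because the right sides exceed the left sides by $(a-x)(\ell-\Theta)$ and $(y-c)(z-\ell)$, respectively. Multiply the two inequalities and cancel $b^2$ using (A2). This gives $(\ell-x)(\ell-y)\le(\Theta-x)(z-y)$, and (A3) follows from (A4).

*Case $y<c$.* We first show that $r\le b$. This is clear if $b=\nu$. Otherwise $b^2=\ell^2-a^2$ and $c=-a$, and (A4) gives $r^2\le(\ell+a)(\ell-a)=b^2$. Therefore

$$r^2\le(\Theta-a)(z-c)\le(\Theta-x)(z-y).\qquad∎$$

### 4. The upper bound

Let $P$ project onto any $q$ consecutive modes. The three hypotheses of Lemma 2 hold:

- $PAP$ has the block matrix $T\mathcal G_q$, so $\|PAP\|\le a$.
- $\bar A$ commutes with $P$, so $\|QAP\|=\|Q(A-\bar A)P\|\le\nu$.
- $\bar A$ is a diagonal block of $T\mathcal G_q$, so $\|A\|\le\min\{\delta T,a+\nu\}=\ell$.

Choose the modes $0,\dots,q-1$. Lemma 2 gives

$$\langle u_+,Au_+\rangle\le\Theta\|u_+\|^2+2\pi q\sum_{k\ge q}\|u_k\|^2\le\Theta\|u_+\|^2+2\pi\eta_+ .$$

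Next choose the modes $-q,\dots,-1$. The lemma gives

$$-\langle u_-,Au_-\rangle\le\Theta\|u_-\|^2+2\pi q\sum_{k<-q}\|u_k\|^2\le\Theta\|u_-\|^2+2\pi\eta_- .$$

Adding these and using (A1) yields $\min\{\theta,2\pi-\theta\}\le\Theta$. This holds for every eigenvalue of $R(1)$, so $\|E\|\le\Theta$. Together with (2), this proves part (i).

### 5. Attainment

Any interaction Hamiltonian $G$ is produced by the perturbation $\tilde H=\bar UG\bar U^\dagger$, so it suffices to specify $A$. With $S(s)=\operatorname{diag}(1,e^{-i\omega s})$, take

$$A(s)=S(s)M_0S(s)^\dagger=\begin{pmatrix}a&be^{i\omega s}\\be^{-i\omega s}&c\end{pmatrix}. \tag{A5}$$

Its norm is $\ell$, and its deviation from the mean has norm $b$. Its only harmonics are $0$ and $\pm q$, so $T\mathcal G_q=I_q\otimes\operatorname{diag}(a,c)$ has norm $a$. Thus (A5) is admissible.

Differentiation verifies that $R(s)=S(s)e^{-isM_\omega}$. Hence $R(1)=e^{-iM_\omega}$, which has the eigenvalue $e^{-i\Theta}$.

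The perturbation $\lambda A$ is also admissible for $\lambda\in[0,1]$. As $\lambda$ increases, the larger eigenvalue of $\lambda M_0-\operatorname{diag}(0,\omega)$ moves continuously from $0$ to $\Theta$. Every $\theta\in[0,\Theta]$ is therefore an attainable eigenphase. The three claims of part (ii) follow.

- *Error angle.* Take $\theta=\min\{\Theta,\pi\}$ and pad with zeros to dimension $n$.
- *State fidelity.* Take $\theta=\min\{\Theta,\pi/2\}$ and use $\lambda A\oplus(-\lambda A^*)$, padded with zeros, where $*$ is entrywise conjugation. This generates $R\oplus R^*$, which has the eigenvalues $e^{\pm i\theta}$. An equal superposition of the two eigenvectors has fidelity $\cos^2\theta$.
- *Gate fidelity.* If $c=-a$, then $A$ is traceless, so $R(1)$ itself has the eigenvalues $e^{\pm i\theta}$. With the same $\theta$, a direct sum of $n/2$ copies has $F=\cos^2\theta$.

For the estimate quoted in §VII, replace $c$ by $-a$ in (A5). The result is still admissible, because $a^2+b^2\le\ell^2$. Its eigenphases are $\pm(a+h(\pi q+a))$, where $h(x)=\sqrt{x^2+b^2}-x$. By comparison, $\Theta=a+h(\Delta)$ with $\Delta\in[\pi q,\pi q+a]$. Since $|h'(x)|\le b^2/2x^2$, the two angles differ by at most $ab^2/(2\pi^2q^2)$.

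### 6. The converse

We apply the standard residual (Weinstein) bound for eigenvalues in $\mathcal K$. Let $\psi_j$ be orthonormal eigenvectors of $E$, with eigenvalues $\theta_j\in(-\pi,\pi]$. The periodic functions

$$w_{jk}(s)=e^{i(\theta_j+2\pi k)s}R(s)\psi_j$$

form an orthonormal basis of $\mathcal K$, since they arise from the Fourier basis by a pointwise unitary map. They satisfy $Aw_{jk}=(\theta_j+2\pi k)w_{jk}+iw_{jk}'$.

Choose a constant unit vector $e$ with $\bar Ae=\pm ae$. Since $w_{jk}'$ has zero mean,

$$\langle w_{jk},(A\mp\pi)e\rangle=(\theta_j+2\pi k\mp\pi)\langle w_{jk},e\rangle .$$

Each prefactor has modulus at least $\pi-\|E\|$. Parseval's identity then gives

$$(\pi-\|E\|)^2\le\|(A\mp\pi)e\|^2=(\pi-a)^2+\|(A-\bar A)e\|^2 .$$

The last term is at most $\nu^2$. It also equals $\|Ae\|^2-a^2\le\ell^2-a^2$. It is therefore at most $b^2$, which proves (5).

For attainment, use (A5) with $c$ replaced by $-a$ and $\omega$ by $-2\pi$. The eigenvalues of $M_\omega$ are then $\pi\pm\sqrt{(\pi-a)^2+b^2}$. This gives equality in (5) whenever its right side is nonnegative, and completes the proof of Theorem 1. ∎

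## Appendix B: Proof of Theorem 2

Keep the rescaled time. Set $B=A-\bar A$ and $V=\int_0^1B^2ds=T^2\Sigma$.

We use two standard properties of unitarily invariant norms. They are monotone in the moduli of the entries of a diagonal matrix, and they do not increase when the off-diagonal entries of a matrix are deleted. Consequently, if $v_1(s),\dots,v_n(s)$ is an orthonormal basis for each $s$, then for every matrix $X$,

$$\Big\|\operatorname{diag}_j\Big(\int_0^1v_j(s)^\dagger Xv_j(s)\,ds\Big)\Big\|_{\rm ui}\le\|X\|_{\rm ui}. \tag{B1}$$

### 1. Zero mean

Let $R_0$ be generated by $B$, with $R_0(1)=e^{-iE_0}$. Form $u$ from an eigenvector of $R_0(1)$, as in Appendix A.2.

Because $B$ has zero mean, $\langle u_k,Bu_k\rangle=0$ for every $k$. Write $u_{>k}=\sum_{l>k}u_l$. Removing the lowest mode repeatedly, and using $u_{>k}\to0$, we get

$$\begin{aligned}\langle u_+,Bu_+\rangle&=\sum_{k\ge0}2\operatorname{Re}\langle Bu_k,u_{>k}\rangle\\&\le\sum_{k\ge0}\Big(\frac{\|Bu_k\|^2}{2\pi}+2\pi\|u_{>k}\|^2\Big)\\&=\frac1{2\pi}\sum_{k\ge0}\|Bu_k\|^2+2\pi\eta_+ .\end{aligned}$$

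The same argument on the modes $k=-1,-2,\dots$, with tails $\sum_{l<k}u_l$, gives

$$-\langle u_-,Bu_-\rangle\le\frac1{2\pi}\sum_{k<0}\|Bu_k\|^2+2\pi\eta_- .$$

Next, $\|Bu_k\|^2=\langle u_k,Vu_k\rangle$. Since $V$ is constant, these terms sum to $\langle u,Vu\rangle$. Lemma 1, applied to $B$, now shows that each eigenpair $(\theta_j,\psi_j)$ of $E_0$ satisfies

$$|\theta_j|\le\frac1{2\pi}\int_0^1\big(R_0(s)\psi_j\big)^\dagger V\big(R_0(s)\psi_j\big)\,ds .$$

By monotonicity and (B1),

$$\|E_0\|_{\rm ui}\le\|V\|_{\rm ui}/2\pi. \tag{B2}$$

### 2. Restoring the mean

This step is a known metric property of the unitary group [15]. We include a short proof.

Let $R_\lambda(s)$ be generated by $B+\lambda\bar A$. The unitary matrix $R_\lambda(1)$ is analytic in the real parameter $\lambda$. Such a family has eigenvalues $e^{-i\theta_j(\lambda)}$ and an orthonormal eigenbasis $\psi_j(\lambda)$ that are analytic in $\lambda$ [16, Ch. II, Theorem 1.10 and §6.2]. Choose the $\theta_j(0)$ to be the eigenvalues of $E_0$.

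Variation of constants gives

$$iR_\lambda(1)^\dagger\partial_\lambda R_\lambda(1)=\int_0^1R_\lambda(s)^\dagger\bar AR_\lambda(s)\,ds .$$

Taking the expectation in $\psi_j(\lambda)$ yields

$$\theta_j'(\lambda)=\int_0^1\big(R_\lambda(s)\psi_j(\lambda)\big)^\dagger\bar A\big(R_\lambda(s)\psi_j(\lambda)\big)\,ds .$$

By (B1), $\|\operatorname{diag}_j\theta_j'(\lambda)\|_{\rm ui}\le\|\bar A\|_{\rm ui}$. Integrate over $\lambda\in[0,1]$. Reducing $\theta_j(1)$ modulo $2\pi$ into $(-\pi,\pi]$ cannot increase its modulus, so

$$\|E\|_{\rm ui}\le\|E_0\|_{\rm ui}+\|\bar A\|_{\rm ui}.$$

With (B2), this proves (9).

### 3. Optimality

A small constant $G$ has $\Sigma=0$ and $E=TG_{\rm avg}$, so the first coefficient is optimal.

For the second, take $n/2$ copies of (A5) with $a=c=0$ and $\omega=2\pi$. Then $G_{\rm avg}=0$ and $V=b^2I$. For small $b$, every singular value of $E$ equals $\sqrt{\pi^2+b^2}-\pi$. Hence $\|E\|_{\rm ui}/\|V\|_{\rm ui}\to1/2\pi$ as $b\to0$. ∎

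## Appendix C: Proof of Theorem 3

Let $\phi$ denote the arccosine in the theorem, so that $\Theta_{\rm circ}=N\phi-\pi$. Comparing cosines gives

$$\max\{\pi/N,\delta\}\le\phi\le\pi/N+\delta .$$

Define

$$\alpha=\tfrac12(\phi-\pi/N)=\frac{\Theta_{\rm circ}}{2N},\qquad\beta=\tfrac12(\phi+\pi/N).$$

Then $\alpha\ge0$ and $\beta-\alpha=\pi/N$. The assumption on $\delta$ gives $0<\beta-\delta/2<\beta+\delta/2\le\pi/2$.

Work in the space of functions from $\mathbb Z_N$ to $\mathbb C^n$. Let $G$ act as $G_j$ at site $j$, and put $K=\tan(G/2)$. Mode $k$, for $k=0,\dots,N-1$, consists of the functions $e^{-2\pi ikj/N}x$.

### 1. The two-block inequality

**Lemma 3.** If $P$ projects onto a single mode, then

$$\pm K\le(\tan\alpha)P+(\tan\beta)(I-P).$$

*Proof.* By the symmetry $G\to-G$, it suffices to treat the plus sign. The operator $Z=(\tan\beta)I-K$ is positive definite. The claim is $(\tan\beta-\tan\alpha)P\le Z$, which is equivalent to

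$$PZ^{-1}P\le(\tan\beta-\tan\alpha)^{-1}P .$$

Apply the identity

$$(\tan\beta-\tan x)^{-1}=\cos^2\beta\,\cot(\beta-x)+\sin\beta\cos\beta$$

to both sides. The claim becomes

$$P\cot(\beta-G/2)P\le\cot(\pi/N)\,P. \tag{C1}$$

The function $g\mapsto\cot(\beta-g/2)$ is convex on $[-\delta,\delta]$, because its argument lies in $(0,\pi/2]$. It therefore lies below its chord:

$$\cot(\beta-g/2)\le\frac{\sin2\beta+(g/\delta)\sin\delta}{\cos\delta-\cos2\beta}.$$

On a single mode, $PGP$ acts as $N^{-1}\sum_jG_j$, so $PGP\le\gamma\delta P$. The left side of (C1) is thus at most

$$\frac{\sin2\beta+\gamma\sin\delta}{\cos\delta-\cos2\beta}\,P .$$

This fraction equals $\cot(\pi/N)$ exactly when

$$\cos(2\beta-\pi/N)=\cos(\pi/N)\cos\delta-\gamma\sin(\pi/N)\sin\delta .$$

Since $2\beta-\pi/N=\phi$, this is the definition of $\phi$. ∎

### 2. The upper bound

Suppose, for contradiction, that $R\psi_0=e^{-i\theta}\psi_0$ with $\psi_0\ne0$ and

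$$\Theta_{\rm circ}<\theta<2\pi-\Theta_{\rm circ}.$$

Put $\psi_j=e^{-iG_j}\psi_{j-1}$ and $y(j)=e^{i\theta(j-1)/N}\psi_{j-1}$. Then $y(N+1)=y(1)$ and

$$e^{-iG_j}y(j)=e^{-i\theta/N}y(j+1).$$

Equivalently, $e^{-iG}y=e^{-2iX}y$, where $X$ multiplies mode $k$ by

$$x_k=\frac{\theta+2\pi k}{2N}\in(0,\pi).$$

Let $w=(I+e^{-iG})y$, which is nonzero because $\|G\|<\pi$. Then

$$w=(I+e^{-2iX})y,\qquad Kw=-i(I-e^{-iG})y=-i(I-e^{-2iX})y .$$

Hence $(Kw)_k=(\tan x_k)w_k$ if $x_k\ne\pi/2$, and $w_k=0$ if $x_k=\pi/2$.

Split $w=w_++w_-$ into the modes with $x_k<\pi/2$ and those with $x_k>\pi/2$. As in Lemma 1,

$$\langle w_+,Kw_+\rangle-\langle w_-,Kw_-\rangle=\sum_{x_k\ne\pi/2}|\tan x_k|\,\|w_k\|^2. \tag{C2}$$

Mode $0$ belongs to the first group and mode $N-1$ to the second. Apply Lemma 3 to $w_+$ with mode $0$, and to $w_-$ with mode $N-1$. The left side of (C2) is then at most

$$\tan\alpha\,\big(\|w_0\|^2+\|w_{N-1}\|^2\big)+\tan\beta\sum_{k=1}^{N-2}\|w_k\|^2. \tag{C3}$$

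The assumption on $\theta$ places $x_0$ and $x_{N-1}$ in $(\alpha,\pi-\alpha)$, and every other $x_k$ in $(\beta,\pi-\beta)$. Each coefficient in (C2) therefore strictly exceeds the corresponding coefficient in (C3). This contradicts $w\ne0$.

Thus $\|E\|\le\Theta_{\rm circ}$, and the fidelity bound follows from (2).

### 3. Attainment

For every $j$, take

$$\bar U_j=e^{-i\pi\sigma_z/N},\qquad H_j=\delta\big(\gamma\sigma_z+\sqrt{1-\gamma^2}\,\sigma_x\big).$$

The transverse parts of the $G_j$ point to the vertices of a regular $N$-gon. Hence $N^{-1}\sum_jG_j=\gamma\delta\sigma_z$, and (12) holds.

Each gate $\bar U_je^{-iH_j}$ is the same element of $SU(2)$, with trace $2\cos\phi$. The ideal circuit equals $-I$. Therefore $R$ has the eigenvalues

$$-e^{\mp iN\phi}=e^{\mp i\Theta_{\rm circ}} .$$

Padding with zeros attains the angle bound, and a direct sum of $n/2$ copies attains the fidelity bound. For any other ideal circuit, the errors $H_j=V_jG_jV_j^\dagger$ reproduce the same $G_j$. ∎
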